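# A sharp connection radius for RRT\*

Claude

*Autonomous unpublished manuscript*

**Abstract.** RRT\* searches for short paths by growing and rewiring a tree on random points in $\mathbb R^d$. Karaman and Frazzoli (2011) stated that it converges to an optimal path almost surely when its connection radius is a large enough multiple of $(\log n/n)^{1/d}$. A gap in their proof was found later. We show that the statement itself is false, even in an empty cube. We also identify the right condition on the radii, namely $\sum_n r_n^{d+1}=\infty$. This condition is sufficient for length in any norm. For decreasing radii at or above the connectivity scale, it is necessary for every norm with a flat facet, such as $\ell^1$ or $\ell^\infty$. For Euclidean length in the plane, we show that the usual radius fails when the goal is a point.

*Keywords:* motion planning, random trees, stability, Hausdorff distance.

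## 1. Introduction

Sampling-based planners look for a path by drawing random points from the free space and joining nearby ones. The best known planner that also aims at optimality is RRT\* [Karaman and Frazzoli (2011)]. It grows a tree from the starting point. The $n$th sample is attached to the best vertex within a radius $r_n$, and is then offered as a parent to the other vertices within that radius.

Theorem 38 of Karaman and Frazzoli (2011) asserts that the best cost in the tree converges almost surely to the optimum when

$$
r_n=\min\Big\{\gamma\Big(\frac{\log n}{n}\Big)^{1/d},\eta\Big\},\qquad 
\gamma>\gamma_*=\Big(2\Big(1+\frac1d\Big)\frac{\operatorname{vol}(\mathbb X)}{\zeta_d}\Big)^{1/d}. \tag{1}
$$

Here $\mathbb X$ is the free space, $\eta$ is the steering length and $\zeta_d$ is the volume of the Euclidean unit ball. The theorem is stated for a general class of costs, which includes length in any norm. Solovey et al. (2020) observed that its proof does not account for the order in which samples arrive, and they proved convergence for a larger radius. This left two questions open: is the original theorem true, and how small can the radius be?

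Our approach to these questions resembles the method that Fasy et al. (2014) use to separate signal from noise in a persistence diagram. Their method has two steps. A deterministic stability inequality bounds the error of the diagram by a Hausdorff distance, which depends only on the positions of the sample points. A count of empty cells then bounds that distance. A feature that stands out from a band of the resulting width cannot be due to sampling error.

Our feature is a basin of the tree's cost function, formed by the branches that descend from one badly connected vertex. A stability inequality bounds the backtracking of these branches by a quantity that depends only on the ordered sample, and a count of empty cells shows that this quantity is small. Better routes can therefore enter the basin only by a short distance at each step. The total distance they can ever advance is governed by $\sum_n r_n^{d+1}$. When this series converges, a deep basin survives forever.

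### Goals

Our first goal is to decide the statement of Karaman and Frazzoli, which we do by a counterexample. Our second is to find the exact condition on $(r_n)$ under which RRT\* is optimal for every planning problem and every norm.

One case is not decided here. For Euclidean length with an *open* goal region, we prove that $\sum r_n^{d+1}=\infty$ is sufficient, but not that it is necessary. Our Euclidean counterexample has a point goal.

### Related work

The closest earlier result is that of Solovey et al. (2020). For Euclidean length and a radius of order $(\log n/n)^{1/(d+1)}$ with a large enough constant, they obtain nearly optimal cost with probability tending to one. The insight that time acts as an extra dimension is theirs, and our proof of sufficiency is a sequential form of their argument. It gives almost sure convergence, needs no condition on the constant, and allows radii as small as $(n\log n)^{-1/(d+1)}$. We know of no earlier result showing that the radius (1) can fail.

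Planners that compute shortest paths in a graph, or that propagate relaxations, are not affected by our examples. See Arslan and Tsiotras (2013), Janson et al. (2015) and Solovey and Kleinbort (2020). Our covering bound is the argument of Lemma 4 in Fasy et al. (2014), which has precursors in Niyogi, Smale and Weinberger (2008). Our bound on chains of samples is a first-moment estimate of a kind that is standard for growth models; see Kingman (1973) and Deijfen (2003).

### Outline

Section 2 reviews RRT\* and states the stability and covering lemmas. Section 3 gives the model, Section 4 the main results and Section 5 two examples. All proofs are in Section 6, and Section 7 lists open questions.

### Notation

Throughout, $d\ge2$. Costs are measured in a norm $\|\cdot\|$, and neighbors are found with a norm $|\cdot|$. The second norm is Euclidean in the usual algorithm, but allowing others is convenient for changes of coordinates. We fix $\kappa\ge1$ with $\|z\|\le\kappa|z|$ and $|z|\le\kappa\|z\|$ for all $z$. We write $s(x)=x^{(1)}+\dots+x^{(d)}$ for the sum of the coordinates of $x$, and $x\le y$ for the coordinatewise order. The letters $c$ and $C$ denote positive constants that may change from line to line.

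## 2. Brief introduction to RRT\*

### 2.1. The algorithm

The input is a free space $\mathbb X\subset\mathbb R^d$, a root $x_0$, a steering length $\eta\in(0,\infty]$, positive radii $r_n$ and points $Y_1,Y_2,\ldots\in\mathbb X$. The tree starts as $\{x_0\}$. For a vertex $v$, let $\operatorname{cost}(v)$ be the $\|\cdot\|$-length of the current tree path from the root to $v$. Step $n$ has three parts, with ties broken arbitrarily.

1. Let $z_n$ be the vertex nearest to $Y_n$. Put $x_n=Y_n$ if $|Y_n-z_n|\le\eta$, and otherwise let $x_n$ be the point of $[z_n,Y_n]$ at distance $\eta$ from $z_n$. If $[z_n,x_n]\not\subset\mathbb X$, the step ends.
2. Let $\mathcal N_n$ be the set of existing vertices $u$ with $|u-x_n|\le r_n$ and $[u,x_n]\subset\mathbb X$. Add $x_n$ to the tree, with the parent $u\in\mathcal N_n\cup\{z_n\}$ that minimizes $\operatorname{cost}(u)+\|x_n-u\|$.
3. For each $v\in\mathcal N_n$ in turn, if $\operatorname{cost}(x_n)+\|v-x_n\|<\operatorname{cost}(v)$, *rewire* $v$ by making $x_n$ its parent.

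Rewiring $v$ lowers the cost of all descendants of $v$ at once. No cost ever increases. We write $V_n$ for the vertex set after step $n$, direct each edge from parent to child, and count each vertex as a descendant of itself.

Let $G\subset\mathbb X$ be an open goal region, and let $c_n$ be the least cost of a vertex in $G$ after step $n$, with $c_n=\infty$ if there is none. The *robust optimum* $c^*$ is the infimum of the lengths of polygonal paths from $x_0$ to $G$ in the interior of $\mathbb X$. We say that RRT\* is *asymptotically optimal* if $\lim_n c_n\le c^*$ almost surely. When $\mathbb X$ is convex, $c^*$ is the distance from $x_0$ to $G$, and the condition says that $c_n\to c^*$.

### 2.2. Stability

Fix a vertex $g$, called the *hub*, and put $D(x)=\|x-g\|$. The *excess* of a descendant $v$ of $g$ is

$$
e(v)=\operatorname{cost}(v)-\operatorname{cost}(g)-D(v)\ \ge 0 .
$$

The excess depends on the whole history of rewirings. We compare it with a quantity that does not.

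**Definition 1 (Detour).** Put $f(g)=0$, and put $f=\infty$ on vertices older than $g$. For each later vertex, put

$$
f(x_n)=\min_{u\in\mathcal N_n}\big\{f(u)+\|x_n-u\|+D(u)-D(x_n)\big\},\qquad \min\varnothing=\infty .
$$

A vertex $v$ is *sound* at a given moment if it is a descendant of $g$ and $e(v)\le f(v)$.

**Lemma 2 (Stability).**

(1) *If $v$ is a descendant of $g$ and $w$ is a descendant of $v$, then*
$$D(w)-D(v)\ge\|w-v\|-e(w).$$

(2) *Suppose that $x_n$ is added and that all vertices in $\mathcal N_n\cup\{z_n\}$ are sound before step $n$. Then $g$ keeps its parent in that step, every sound vertex remains sound, and $x_n$ is sound.*

Thus a branch that ends at a sound vertex $w$ can move back toward the hub by at most $f(w)$.

### 2.3. Hausdorff distance

For a finite set $S$ and a set $A$, let $\mathbf H(S,A)=\sup_{x\in A}\min_{u\in S}\|x-u\|$. We also need a directed version. For a convex body $K$ containing $0$, let $\mathbf H_K(S,A)$ be the least $\rho$ such that $x+\rho K$ meets $S$ for every $x\in A$.

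**Lemma 3.** *Let $S_m$ consist of $m$ independent uniform points in $[0,1]^d$, and let $0<\rho<1$.*

(1) $\ \mathbb P\big(\mathbf H(S_m,[0,1]^d)>\rho\big)\le C\rho^{-d}e^{-cm\rho^d}$.

(2) *If $0<v<\operatorname{vol}(K)$ and $A+\rho K\subset[0,1]^d$, then*
$$\mathbb P\big(\mathbf H_K(S_m,A)>\rho\big)\le C\rho^{-d}e^{-vm\rho^d}.$$

*The constants do not depend on $m$, $\rho$ or $A$.*

## 3. Statistical model

**Assumption A1.** The set $\mathbb X$ is compact and is the closure of its interior. The root is an interior point, and $c^*<\infty$. The points $Y_n$ are independent and uniform on $\mathbb X$.

**Assumption A2.** The sequence $(r_n)$ is eventually nonincreasing, and $\liminf_n nr_n^d/\log n>0$.

**Remarks.** Assumption A2 says that the radius is at least of the order at which a random geometric graph becomes connected. It holds for (1) with any $\gamma>0$.

Karaman and Frazzoli index the radius by the number of vertices, whereas we use the number of steps. In all our counterexamples $\mathbb X$ is convex and $\eta\ge\operatorname{diam}\mathbb X$. Then $x_n=Y_n$ and every step adds a vertex, so the two conventions agree.

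## 4. Connection radii

### 4.1. Large radii

**Theorem 4.** *Assume A1. If $\sum_n r_n^{d+1}=\infty$, then RRT\* is asymptotically optimal, for any norms and any $\eta$.*

### 4.2. Small radii and norms with a flat facet

The next theorem is our main result. It takes place in a cube without obstacles, and the reader may think of $\|\cdot\|$ as the $\ell^1$ norm.

**Theorem 5.** *Let $\mathbb X=[0,1]^d$ with independent uniform samples, and let $\eta\ge\operatorname{diam}\mathbb X$. Suppose that $\|z\|=s(z)$ for all $z\ge0$, and put $K=\{z\ge0:|z|\le1\}$. Let $(r_n)$ be eventually nonincreasing, with*

$$
\sum_n r_n^{d+1}<\infty\qquad\text{and}\qquad\liminf_n\frac{\operatorname{vol}(K)\,nr_n^d}{\log n}>1. \tag{2}
$$

*Let $0<\delta\le1/20$, let $x_0$ be an interior point with $s(x_0)<\delta$, and let $G=\{x\in(0,1)^d:s(x)>4\delta\}$. Then $c^*<4\delta$, but*

$$
\mathbb P(c_n\ge1\text{ for all }n)>0 .
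$$

On the bad event, the tree first runs to the far corner of the cube and fills the goal region on its way back. Infinitely many samples then fall in every open set, but they never correct this route. In particular, $c_n$ does not converge to $c^*$ even in probability. Since $\delta$ is arbitrary, the limit can exceed the optimum by any prescribed factor.

We say that a norm has a *flat facet* if its unit sphere contains a nonempty relatively open subset of a hyperplane. All polyhedral norms have one.

**Corollary 6.** *Let $|\cdot|$ be Euclidean, let $\|\cdot\|$ have a flat facet, and fix $\eta$. Assume A2. Then RRT\* is asymptotically optimal for every problem satisfying A1 if and only if*

$$
\sum_n r_n^{d+1}=\infty .
$$

The next corollary refutes Theorem 38 of Karaman and Frazzoli (2011) for every constant that it allows.

**Corollary 7.** *Let $|\cdot|$ be Euclidean, and fix $d\ge2$ and $\eta$. There are a parallelepiped $\mathbb X\subset(0,1)^d$, a root, an open goal region and a norm $\|\cdot\|$ for which RRT\* with the radius (1) is not asymptotically optimal for any $\gamma>\gamma_*$. An optimal path is a segment in the interior of $\mathbb X$.*

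*If $\eta\ge\sqrt d$ and $\gamma>2\zeta_d^{-1/d}$, failure already occurs in the unit cube with $\ell^1$ length.*

### 4.3. Small radii and Euclidean length

The phenomenon does not require flat facets. In practice the goal is often a single point $g$, which is inserted by *goal biasing*. At each step until $g$ is a vertex, $Y_n$ is replaced by $g$ with a fixed probability in $(0,1)$, independently of everything else. The output is the tree path to $g$.

**Theorem 8.** *Let $\mathbb X=[0,1]^2$ with independent uniform samples, let both norms be Euclidean, and let $\eta\ge\sqrt2$. Let $x_0$ and $g$ be distinct interior points. Run RRT\* with goal biasing and with the radius (1), for any $\gamma>0$. Then, with positive probability,*

$$
\lim_{n\to\infty}\operatorname{cost}(g)>|g-x_0| .
$$

## 5. Examples

**Example 9.** Let $r_n=\gamma n^{-a}(\log n)^{-q}$ with $0<a<1/d$ and $\gamma>0$. If $a<1/(d+1)$, or if $a=1/(d+1)$ and $q\le1/(d+1)$, then RRT\* is asymptotically optimal for every problem and every norm. In all remaining cases it fails in the empty cube with $\ell^1$ length.

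A new vertex has about $nr_n^d$ neighbors. At the threshold this number is $n^{1/(d+1)}$ up to logarithms, while the radius (1) provides only $O(\log n)$ neighbors.

**Example 10.** For $\varepsilon>0$, let $\|z\|=\max\{|z|,(1+\varepsilon)|z^{(1)}|\}$, where $|\cdot|$ is Euclidean. This norm has a flat facet. So the threshold of Corollary 6 is exact for costs that differ from Euclidean length by a factor of at most $1+\varepsilon$.

## 6. Proofs

**Proof of Lemma 2.** For (1), the tree path from $v$ to $w$ has length at least $\|w-v\|$. Hence

$$
\|w-v\|\le\operatorname{cost}(w)-\operatorname{cost}(v)=D(w)-D(v)+e(w)-e(v),
$$

and $e(v)\ge0$.

For (2), the parent of $x_n$ is a descendant of $g$. For each $u\in\mathcal N_n$, the choice of parent gives

$$
e(x_n)\le e(u)+\|x_n-u\|+D(u)-D(x_n).
$$

Therefore $e(x_n)\le f(x_n)$. Since $\operatorname{cost}(x_n)\ge\operatorname{cost}(g)$, the hub is not rewired. Each rewired vertex is thus a proper descendant of $g$, and it moves below $x_n$, which is another one. So descendants of $g$ remain descendants, their costs do not increase, and $\operatorname{cost}(g)$ is unchanged. ∎

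**Proof of Lemma 3.** Given $M$ subsets of the cube, each of volume at least $p$, the probability that $S_m$ misses one of them is at most $Me^{-mp}$. For (1), apply this to the cells of a grid whose cells have diameter at most $\rho$ and side at least $c\rho$.

For (2), choose a compact set $K'$ in the interior of $K$ with volume at least $v$. There is $\varepsilon>0$ such that the $\varepsilon$-neighborhood of $K'$ lies in $K$. Choose at most $C\rho^{-d}$ points $y\in A$ such that every $x\in A$ is within $\varepsilon\rho$ of one of them. For such a pair, $y+\rho K'\subset x+\rho K$. Now apply the bound to the sets $y+\rho K'$. ∎

**Proof of Theorem 4.** Let $\sigma$ be a polygonal path from $x_0$ to $G$ in the interior of $\mathbb X$. Parametrize it by $|\cdot|$-length on $[0,L]$, and extend it as a constant beyond $L$. In this proof, balls $B$ refer to $|\cdot|$.

Choose $\delta\le\eta$ such that the $3\delta$-neighborhood of $\sigma$ lies in $\mathbb X$ and $B(\sigma(L),\delta)\subset G$. Let $0<\varepsilon<\delta/(L+\delta)$ and put $u_n=\min(r_n,\delta)/2$. Then $\sum u_n^{d+1}=\infty$.

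We maintain a pair $(w,\tau)$, starting from $(x_0,0)$. While $\tau<L$, call step $n$ a *success* if

$$
Y_n\in B\big(w+\sigma(\tau+u_n)-\sigma(\tau),\ \varepsilon u_n\big). \tag{3}
$$

After a success, replace $(w,\tau)$ by $(Y_n,\tau+u_n)$. By induction, $|w-\sigma(\tau)|\le\varepsilon\tau<\delta$. The same bound shows that the ball in (3) lies within $\delta$ of $\sigma$.

At a success, $|Y_n-w|\le\min(r_n,\delta)$. So both $w$ and $z_n$ lie in the closed ball of radius $\delta$ about $Y_n$, which is contained in $\mathbb X$. It follows that $x_n=Y_n$ is added, that $w\in\mathcal N_n$, and that

$$
\operatorname{cost}(x_n)\le\operatorname{cost}(w)+\|\sigma(\tau+u_n)-\sigma(\tau)\|+\kappa\varepsilon u_n .
$$

Given the past, a success has the deterministic probability $p_n=c(\varepsilon u_n)^d$. Once $\tau\ge L$, define successes by independent coins with the same probabilities. The success indicators $\xi_n$ are then independent. The variables $u_n\xi_n$ are uniformly bounded and $\sum u_np_n=\infty$, so $\sum u_n\xi_n=\infty$ almost surely.

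Hence $\tau$ reaches $L$. At that time $w\in G$, and $\operatorname{cost}(w)$ exceeds the $\|\cdot\|$-length of $\sigma$ by at most $\kappa\varepsilon(L+\delta)$. Let $\varepsilon\to0$ along a sequence, and then let $\sigma$ run through a minimizing sequence. ∎

The negative results rest on two further lemmas. For $R>0$, an *$R$-chain* in a block $I$ of steps is a sequence $Y_{i_1},\dots,Y_{i_k}$, with $i_1<\dots<i_k$ in $I$, such that

$$
D(Y_{i_{l+1}})-D(Y_{i_l})\ge\|Y_{i_{l+1}}-Y_{i_l}\|-5R\qquad\text{for }1\le l<k .
$$

Its *gain* is $D(Y_{i_1})-D(Y_{i_k})$. A chain may jump far away from the hub, but each link approaches the hub by at most $5R$. Put $b=e^5\int_{\mathbb R^d}e^{-\|z\|}\,dz$.

**Lemma 11.** *Fix $g$. Suppose that $I$ has $m$ steps, whose samples are independent and uniform on $[0,1]^d$. For $a>0$, the probability that some $R$-chain in $I$ gains more than $R(bmR^d+a)$ is at most $me^{-a}$.*

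**Proof.** Let $Z$ be the sum of $\exp(\text{gain}/R)$ over all $R$-chains in $I$. A link from $y$ to $y'$ contributes a factor of at most $\exp(5-\|y'-y\|/R)$, and the integral of this factor over $y'$ is $bR^d$. Integrating out the points of a chain from last to first gives

$$
\mathbb EZ\le\sum_{k=1}^m\binom mk(bR^d)^{k-1}\le m(1+bR^d)^{m-1}\le m\,e^{bmR^d}.
$$

Markov's inequality completes the proof. ∎

The second lemma is deterministic. It limits how much of the basin can be lost during one block.

**Lemma 12 (Confinement).** *Suppose that $\mathbb X$ is convex and $\eta\ge\operatorname{diam}\mathbb X$. Let $I$ be a block of consecutive steps after the insertion of $g$. Let $R,\Delta>0$ and $t,t'$ satisfy*

$$
0\le t'<t^-:=t-\Delta-4R .
$$

*Assume the following.*

(a) *For $n\in I$, we have $\|u-x_n\|\le R$ for all $u\in\mathcal N_n$. If $D(x_n)<t$, then also $\|z_n-x_n\|\le R$.*

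(b) *No $R$-chain in $I$ gains more than $\Delta$.*

(c) *Every vertex $v$ present by the end of $I$ with $t'\le D(v)<t$ has $f(v)\le R$.*

(d) *Either $t'=0$, or the following holds at all times during $I$. Every edge that joins two descendants of $g$ and ends at a vertex with $D<t$ has $\|\cdot\|$-length at most $t^--t'$.*

*If all vertices with $D<t$ are sound at the start of $I$, then all vertices with $D<t^-$ are sound throughout $I$, and $g$ keeps its parent.*

**Proof.** We mark vertices as the block proceeds, and marks are permanent. At the start, mark all vertices with $D\ge t$. Call step $n$, and the point $x_n$, *active* if $D(x_n)\ge t-R$ or if some marked vertex lies within $\|\cdot\|$-distance $R$ of $x_n$. In an active step, mark $x_n$. Whenever such a step rewires a descendant $v$ of $g$, also mark all descendants of $v$.

We prove three statements by induction over the individual insertions and rewirings.

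- (I) Every unmarked vertex is sound and has $D<t$.
- (II) Every active point ends an $R$-chain whose first point has $D\ge t-R$.
- (III) Every marked vertex $w$ has $D(w)\ge t$, or satisfies $D(w)-D(x)\ge\|w-x\|-3R$ for some active point $x$ already inserted.

They hold at the start. Whenever they hold, (b) gives

$$
D(x)\ge t-R-\Delta\ \text{ for active }x,\qquad D(w)\ge t^-\ \text{ for marked }w. \tag{4}
$$

*Inactive steps.* Here $D(x_n)<t-R$. By (a), every vertex of $\mathcal N_n\cup\{z_n\}$ is within $R$ of $x_n$, and is therefore unmarked and sound. Lemma 2(2) shows that (I) is preserved and that $g$ keeps its parent. No new marks are made.

*Active insertions.* If $D(x_n)\ge t-R$, then $x_n$ alone is a chain as in (II). Otherwise $x_n$ is within $R$ of a marked vertex $w$, and $D(w)<t$. By (III), some earlier active point $x$ satisfies

$$
D(x_n)-D(x)\ge\|w-x\|-4R\ge\|x_n-x\|-5R .
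$$

So $x_n$ extends the chain that ends at $x$, which proves (II). Statement (III) holds for $x_n$ with $x=x_n$. By (4), $D(x_n)\ge t^-+3R>R$. Thus $g\notin\mathcal N_n$, and $g$ keeps its parent.

*Rewirings in an active step.* Suppose that $v\in\mathcal N_n$ is rewired. If $v$ is not a descendant of $g$, the tree paths from $g$ to its descendants do not change, and neither do their excesses.

Now let $v$ be a descendant of $g$. Only descendants of $v$ are affected, and they become marked, so (I) is preserved. It remains to verify (III) for each descendant $w$ of $v$ that was unmarked. We argue in the tree just before the rewiring. By (a) and (4), $D(v)\ge t^-+2R$.

We claim that $D(w)\ge t'$. If not, then $t'>0$. Let $w'$ be the first vertex on the path from $v$ to $w$ with $D(w')<t^-$. By (d), $D(w')\ge t'$. By (4), $w'$ is unmarked, so (I) and (c) give $e(w')\le R$. Lemma 2(1) then gives $D(w')\ge D(v)-R>t^-$, a contradiction.

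By the claim, (I) and (c), we have $e(w)\le R$. Lemma 2(1) and $\|v-x_n\|\le R$ yield

$$
D(w)-D(x_n)\ge\|w-v\|-2R\ge\|w-x_n\|-3R .
$$

This is (III), and the induction is complete. The lemma follows from (I) and (4). ∎

**Proof of Theorem 5.** The convex function $\|\cdot\|$ agrees with $s$ on an open cone, and each coordinate vector has norm one. Hence

$$
|s(z)|\le\|z\|\le\sum_i|z^{(i)}|\qquad\text{for all }z. \tag{5}
$$

Moving from $x_0$ in the direction $\mathbf 1=(1,\dots,1)$ shows that $c^*=4\delta-s(x_0)<4\delta$.

*Step 1: scales.* By (2), we can choose $\lambda\in(1,3/2]$ and $c_0$ such that

$$
c_0\operatorname{vol}(K)>1,\qquad\lambda c_0<\liminf_n nr_n^d/\log n .
$$

For a large integer $N$ and $j\ge0$, put $n_j=\lfloor\lambda^jN\rfloor$ and $I_j=(n_j,n_{j+1}]$. Define

$$
\rho_j=\Big(\frac{c_0\log n_j}{n_j}\Big)^{1/d},\qquad 
R_j=\max\big\{\kappa r_{n_j},\,n_j^{-2/(2d+1)}\big\},\qquad 
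\Delta_j=R_j\big(bn_jR_j^d+3\log n_j\big).
$$

For large $N$, the block $I_j$ has at most $n_j$ steps, and $r_n\ge\rho_j$ whenever $N/2<n\le n_{j+1}$. By monotonicity,

$$
\sum_j n_jr_{n_j}^{d+1}\le C\sum_{n>N/2}r_n^{d+1}\longrightarrow0\qquad(N\to\infty).
$$

Since $2(d+1)>2d+1$, it follows that $\sum_jn_jR_j^{d+1}\to0$, and in particular $R_j\le Cn_j^{-1/(d+1)}$. We may therefore take $N$ so large that

$$
\sum_{j\ge0}(\Delta_j+4R_j+\kappa\rho_j)<\delta,\qquad \kappa r_n<\delta\ \text{ for }n>N/2. \tag{6}
$$

*Step 2: the first $N$ samples.* Let $m=\lfloor(N/4)^{1/d}\rfloor$ and $h=1/m$. For $k\in\{0,\dots,m-1\}^d$, put

$$
y_k=\mathbf 1-hk-\Big(\frac h2+\frac{h^2s(k)}{4d}\Big)\mathbf 1 .
$$

Each cell of the grid of side $h$ contains exactly one $y_k$, in its interior. If $k'$ is obtained from $k$ by lowering one coordinate by one, then every coordinate of $y_{k'}-y_k$ is strictly positive. List the points with $s(y_k)>2\delta$ in order of increasing $s(k)$, and let $M\le N/4$ be their number.

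Let $\mathcal E$ be the following event. The first $N-M$ samples lie in $\{s<\delta\}$. The next $M$ samples lie so close to the listed points, in order, that they are in the same cells and the strict inequalities above still hold. Then $\mathbb P(\mathcal E)>0$. From now on we fix $Y_1,\dots,Y_N$ in $\mathcal E$. All bounds below are uniform in this choice.

Call the last $M$ of these samples *grid vertices*, and take the first of them as the hub $g$. Every other grid vertex $x=x_n$ has an earlier grid vertex $u$ with $x\le u\le g$ and $\|u-x\|=O(h)$. Since $h=o(\rho_0)$, we have $u\in\mathcal N_n$, and consequently $z_n\in\mathcal N_n$. For points $x\le u\le g$,

$$
\|x-u\|+D(u)-D(x)=0. \tag{7}
$$

By induction, $f=0$ on all grid vertices. By (5) and (6), the set $\mathcal N_n$ contains only grid vertices. Lemma 2(2) now shows that all grid vertices are sound after step $N$.

Put $\omega=s(g)$. Every coordinate of $g$ is at least $1-h$. So $D=\omega-s$ on $\{s\le1/2\}$, and (5) gives $D\le\omega-s+2dh$ everywhere in the cube. For large $N$, it follows that

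$$
\{D<\omega-a\}=\{s>a\}\qquad\text{for }0\le a\le8\delta. \tag{8}
$$

*Step 3: the later samples.* Let $A=\{x\in\mathbb X:3\delta\le s(x)\le8\delta\}$. We claim that, for large $N$, the following hold for all $j$ with probability at least $1/2$:

- (i) $\mathbf H_K(V_{n_j},A)\le\rho_j$;
- (ii) $\mathbf H(V_{n_j},\{x\in\mathbb X:s(x)\ge3\delta\})\le R_j/\kappa^2$;
- (iii) no $R_j$-chain in $I_j$ gains more than $\Delta_j$.

Choose $v<\operatorname{vol}(K)$ and $J$ with $vc_0(1-\lambda^{-J})>1$. For $j\le J$, the grid vertices alone give (i) and (ii), because $h=o(\rho_j)$, $\rho_j\le R_j$ and $K$ has nonempty interior.

For $j>J$, apply Lemma 3 to $Y_{N+1},\dots,Y_{n_j}$. There are at least $(1-\lambda^{-J})n_j$ of these points, and $A+\rho_jK\subset\mathbb X$. The failure probabilities of (i) and (ii) are at most

$$
Cn_j^{\,1-vc_0(1-\lambda^{-J})}\qquad\text{and}\qquad Cn_j\exp\big(-cn_j^{1/(2d+1)}\big),
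$$

respectively. For every $j$, Lemma 11 shows that (iii) fails with probability at most $n_j^{-2}$. The sum of all these bounds tends to zero as $N\to\infty$, which proves the claim. We assume (i)–(iii) from now on.

*Step 4: detours.* Put $a_j=7\delta+\kappa\sum_{i>j}\rho_i$ for $j\ge-1$, so that $a_j\le8\delta$. We show by induction on $j$ that every vertex $x=x_n$ with $n\in I_j$ and $3\delta<s(x)\le a_j$ has $f(x)=0$.

By (i), there is $u\in V_{n_j}$ in $x+\rho_jK$. Then $u\in\mathcal N_n$, and

$$
3\delta<s(u)\le a_j+\kappa\rho_j=a_{j-1},\qquad x\le u\le g .
$$

Either $u$ is a grid vertex, or it was added in a block $I_i$ with $i<j$, in which case $s(u)\le a_i$. In both cases $f(u)=0$, and (7) gives $f(x)=0$.

In particular, every vertex with $3\delta<s\le7\delta$ has zero detour.

*Step 5: confinement.* Put

$$
t_0=\omega-3\delta,\qquad t_{j+1}=t_j-\Delta_j-4R_j,\qquad t'=\omega-7\delta .
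$$

By (6), $t_j>\omega-4\delta$ for all $j$. We check the hypotheses of Lemma 12 for $I_j$, $R_j$, $\Delta_j$, $t_j$ and $t'$.

The first part of (a) holds because $\kappa r_n\le R_j$ in $I_j$. If $D(x_n)<t_j$, then $s(x_n)>3\delta$ by (8). So (ii) gives $|z_n-x_n|\le R_j/\kappa$, and hence $\|z_n-x_n\|\le R_j$. Hypothesis (b) is (iii), and (c) follows from Step 4 and (8).

An edge of the kind described in (d) was created while the grid vertices were added, or in some block $I_i$ with $i\le j$. By (6) and (a), its length is at most $\delta$, which is less than $t_{j+1}-t'$.

After step $N$, the vertices with $D<t_0$ are grid vertices, so they are sound. Apply Lemma 12 to $I_0,I_1,\dots$ in turn. By (8), every vertex with $s>4\delta$ is a descendant of $g$ at all times. Its cost is therefore at least

$$
\operatorname{cost}(g)\ge\|g-x_0\|\ge d(1-h)-\delta\ge1 .
$$

We conclude that $\mathbb P(c_n\ge1\text{ for all }n)\ge\mathbb P(\mathcal E)/2>0$. ∎

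**Proof of Corollary 6.** Sufficiency is Theorem 4. For necessity, suppose that $\sum r_n^{d+1}<\infty$.

Choose $d$ affinely independent points in a convex subset of the flat facet, and let $T$ be the matrix with these columns. The hyperplane of the facet does not contain $0$, so $T$ is invertible. Moreover, $\|Tz\|=s(z)$ for $z\ge0$.

Let $\mathbb X$ be a translate of $\varepsilon T[0,1]^d$. Pull the problem back to the unit cube. The search norm becomes $z\mapsto|\varepsilon Tz|$, and the cost becomes a constant multiple of length in the norm $z\mapsto\|Tz\|$. A constant multiple does not affect the algorithm. The body $K$ of Theorem 5 has

$$
\operatorname{vol}(K)=\alpha\,\zeta_d/\operatorname{vol}(\mathbb X), \tag{9}
$$

where $\alpha>0$ is the fraction of the Euclidean unit ball that lies in the cone $\{Tz:z\ge0\}$. For small $\varepsilon$ we have $\operatorname{diam}\mathbb X\le\eta$, and (2) follows from A2 and (9). Theorem 5 now applies. ∎

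**Proof of Corollary 7.** The radius (1) satisfies $\sum r_n^{d+1}<\infty$. Let $u$ be a unit vector, and let $w_1,\dots,w_d$ be the vertices of a regular simplex in $u^\perp$ centered at $0$. Let $T$ have columns $w_i+\tau u$, where $\tau>0$.

As $\tau\downarrow0$, the cones $\{Tz:z\ge0\}$ increase and exhaust an open half-space, so $\alpha\to1/2$. Fix $\tau$ with $\alpha\ge d/(2d+2)$. Let $\|x\|$ be the $\ell^1$ norm of $T^{-1}x$. Construct $\mathbb X$ as in the previous proof, with $\varepsilon$ so small that $\mathbb X\subset(0,1)^d$ and $\operatorname{diam}\mathbb X\le\eta$. For $\gamma>\gamma_*$, equation (9) gives

$$
\operatorname{vol}(K)\gamma^d>2\alpha(1+1/d)\ge1 .
$$

So (2) holds and Theorem 5 applies. In cube coordinates, the segment from $x_0$ to $\{s=4\delta\}$ in the direction $\mathbf 1$ is optimal and lies in the interior.

For the last assertion, note that $\operatorname{vol}(K)=2^{-d}\zeta_d$ in the unit cube. ∎

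**Proof of Theorem 8.** The hub is the goal point $g$. We protect a disc around it whose radius shrinks with time.

*Step 1: scales.* For large $N$, put $n_j=2^jN$, $I_j=(n_j,n_{j+1}]$ and $\ell_j=\log n_j$. Define

$$
R_j=r_{n_j},\qquad\theta_j=\ell_j^{-2/3},\qquad\Delta_j=(b\gamma^2+3)R_j\ell_j,\qquad t_j=5(b\gamma^2+7)R_j\ell_j .
$$

Then $n_jR_j^2=\gamma^2\ell_j$, and $0.7R_j\le r_n\le R_j$ for $n\in I_j$. For large $N$ we have $t_{j+1}\le0.8\,t_j$, and therefore

$$
0<t_{j+1}\le t_j-\Delta_j-4R_j. \tag{10}
$$

For $0\le t<1$, let $F(t)=\int_0^t(\log(1/y))^{-5/4}\,dy$. The integrand is increasing, and $\log(1/t_j)\ge\ell_j/3$ for large $N$. Hence

$$
F(t_j)\le t_j(\ell_j/3)^{-5/4}\le R_j. \tag{11}
$$

*Step 2: thin rectangles.* Let $0.7R_j<D(x)<2t_j$. Let $\mathbf u$ be the unit vector from $x$ toward $g$, and let $\mathbf u'$ be a unit vector orthogonal to it. Define

$$
Q_j(x)=\big\{x+a\mathbf u+a'\mathbf u':\ R_j/8\le a\le R_j/4,\ |a'|\le\theta_jR_j\big\}.
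$$

For a point $u$ of this rectangle, the inequality $\sqrt{p^2+q^2}\le p+q^2/(2p)$ gives

$$
|u-x|\le a+4\theta_j^2R_j,\qquad D(x)-a\le D(u)\le D(x)-a+2\theta_j^2R_j .
$$

For large $N$, it follows that $|u-x|\le0.7R_j$ and $1/n_j\le D(u)\le D(x)-R_j/10$. Consequently,

$$
|u-x|+D(u)-D(x)\le6\ell_j^{-4/3}R_j\le\tfrac1{10}\ell_j^{-5/4}R_j\le F(D(x))-F(D(u)). \tag{12}
$$

*Step 3: the first $N$ samples.* Choose an interior point $p$ off the segment $[x_0,g]$ with $|p-g|<|x_0-g|$. Choose small closed discs $U_0$ about $x_0$ and $U_1$ about $p$, such that $U_1$ misses $[x_0,g]$ and every point of $U_1$ is closer to $g$ than every point of $U_0$.

Take the square grid of mesh $\mu=\theta_0R_0/10$ through $g$. List its points other than $g$ that lie within distance $t_0$ of $g$, in order of increasing distance. Their number $M$ is at most a power of $\log N$.

Let $\mathcal E$ be the event that the first $N$ samples consist, in this order, of $N-M-2$ points of $U_0$, one point $p'\in U_1$, the goal $g$, and $M$ points within $\mu/10$ of the listed grid points. Then $\mathbb P(\mathcal E)>0$. Fix such an outcome, and call its last $M$ samples grid vertices.

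When $g$ is inserted, it has no vertex within the connection radius, so its parent is the nearest vertex $p'$. As long as $g$ keeps this parent,

$$
\operatorname{cost}(g)\ge|p'-x_0|+|g-p'|>|g-x_0|, \tag{13}
$$

and the middle expression does not depend on time.

Let $x$ be a grid vertex with $D(x)>0.7R_0$, or any point with $0.7R_0<D(x)<t_0$. The rectangle $Q_0(x)$ contains the disc of radius $10\mu$ about its center, and this center is closer to $g$ than $x$ is by $3R_0/16$. So $Q_0(x)$ contains a grid vertex, which precedes $x$ if $x$ is itself a grid vertex.

A grid vertex with $D\le0.7R_0$ has $g$ as a neighbor, and so has zero detour. By (12) and induction, all grid vertices satisfy $f\le F(D)$. For large $N$, the neighbors and the nearest vertex of each grid vertex are $g$ or earlier grid vertices. By Lemma 2(2), all grid vertices are sound after step $N$, and $g$ still has parent $p'$.

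*Step 4: the later samples.* Consider the following two statements.

- (i) For $n\in I_j$ with $0.7R_j<D(Y_n)<t_j$, the rectangle $Q_j(Y_n)$ meets $V_{n_j}$.
- (ii) No $R_j$-chain in $I_j$ gains more than $\Delta_j$.

For $j=0$, statement (i) holds by Step 3. For $j\ge1$, the set $V_{n_j}$ contains at least $n_j/2$ uniform samples drawn after step $N$, and they are independent of $Y_n$. Each rectangle lies in $\mathbb X$ and has area $\theta_jR_j^2/4$. So (i) fails with probability at most

$$
n_j\,\pi t_j^2\exp(-n_j\theta_jR_j^2/8)\le C\ell_j^3\exp\big(-\gamma^2\ell_j^{1/3}/8\big).
$$

By Lemma 11, (ii) fails with probability at most $n_j^{-2}$. Since $\ell_j=\log N+j\log2$, the sum of these bounds over $j$ tends to zero as $N\to\infty$. For large $N$, both statements thus hold for all $j$ with probability at least $1/2$. We assume that they do.

*Step 5: confinement.* Let $n\in I_j$ and $D(x_n)<t_j$. If $D(x_n)\le0.7R_j$, then $g\in\mathcal N_n$ and $f(x_n)=0$. Otherwise, (i) supplies $u\in V_{n_j}\cap Q_j(x_n)$. This vertex belongs to $\mathcal N_n$ and has $D(u)<t_j$. Since $(t_j)$ is decreasing, (12) and induction on $j$ give $f(x_n)\le F(D(x_n))$. In both cases $\mathcal N_n$ is nonempty, so $|z_n-x_n|\le R_j$.

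By (11), every vertex present by the end of $I_j$ with $D<t_j$ has $f\le R_j$. Thus Lemma 12 applies to $I_j$ with $t=t_j$ and $t'=0$. By (10), its conclusion for $I_j$ supplies the initial condition for $I_{j+1}$. Hence $g$ keeps the parent $p'$ forever, and (13) completes the proof. ∎

## 7. Conclusion

RRT\* passes an improvement instantly to the descendants of a vertex, but it passes it to any other vertex only through a new sample. A stability inequality and a covering bound show that the first mechanism cannot make up for the slowness of the second. The resulting condition, $\sum r_n^{d+1}=\infty$, is sufficient for all norms and exact for norms with a flat facet. The radius (1) does not satisfy it.

Several questions remain.

1. Is the condition necessary for Euclidean length with an open goal region? We expect so, but our proof does not show it. Lemma 12 needs the detours near the rim of the basin to vanish at a polynomial rate. For Euclidean length, we can verify this only in a shrinking disc around the hub.
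2. Our lower bounds on the failure probability are extremely small, since we prescribe a long initial sample. How likely is failure in a typical run, and is there a problem on which it is almost sure?
3. Does Theorem 8 hold for $d\ge3$? The present proof uses the fine angular resolution of a planar sample in (12).
4. We have not treated the variant of RRT\* that uses the $k_n$ nearest neighbors. Example 9 suggests that $k_n$ must grow roughly like $n^{1/(d+1)}$.
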